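\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\RSK}{\operatorname{RSK}}

\title{Jeu de taquin on higher-dimensional Young tableaux\\ and Bernoulli shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The jeu de taquin acts on infinite Young tableaux of any dimension and
preserves every central measure. In dimension two, the
Robinson--Schensted--Knuth (RSK) algorithm identifies it, for each ergodic
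central measure, with a Bernoulli shift. In higher dimensions no such algorithm
is known. We show that in dimension three the jeu de taquin is nevertheless a
Bernoulli shift for the central measures built from finitely many lines and
planes with distinct frequencies: the asymptotic directions of the successive
sliding paths are independent and determine the tableau. The same holds in every
dimension if no two planes meet in a single box, and for certain measures whose
tableaux fill the whole lattice. For parallel lines we also cover some equal
frequencies and a residual set of infinite frequency vectors. Measures with a
component of dimension three or more are not treated.
\end{abstract}

\section{Introduction}

\subsection{Overview: Sliding without an insertion algorithm}

The \emph{jeu de taquin} removes the smallest entry of a tableau and closes the
gap by sliding. It makes sense for monotone numberings of any partially ordered
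set [Sch\"utzenberger (1972)], and on infinite numberings it preserves every
central measure. Vershik (2018, 2019), who calls this map the \emph{transfer},
proposed to regard it as an analogue of the shift and to study it as part of
ergodic theory.

For ordinary Young tableaux the resulting dynamical systems are completely
understood. Kerov and Vershik (1986) obtained every ergodic central measure by
applying RSK to independent letters. For the Plancherel measure, Romik and
\'Sniady (2015) proved that RSK is an isomorphism between the shift and the jeu
de taquin, each letter being encoded in the direction of a sliding path.
\'Sniady (2014) extended this to all ergodic central measures. See O'Connell
(2003) and Lecouvey, Lesigne and Peign\'e (2014) for related results on Pitman
transforms in Weyl chambers, and Romik and \'Sniady (2026) for recent work in
the plane.

These theorems all start from a correspondence for finite words. For tableaux
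in $\N^d$ with $d\ge3$ none is known, and this leaves two questions. Is the jeu
de taquin still a Bernoulli shift? And can RSK be defined without an insertion
algorithm? A form of the second was asked by Vershik (2022, Section~3.5), who
sought an abstract definition of RSK as a projection from Bernoulli sequences
to lattice sequences. The three-dimensional jeu de taquin has been studied
numerically [Duzhin and Vassiliev (2018)], but we know of no earlier theorem on
its ergodic properties.

We answer both questions for large classes of central measures carried by lines
and planes. We do not answer them for all ergodic central measures; the
remaining cases are listed in Section~\ref{sec:directions}.

\subsection{Basic definitions}

\subsubsection{Tableaux and central measures}
Let $P$ be a countable poset in which every element, or \emph{box}, has
finitely many boxes below it. An \emph{ideal} is a downward closed subset, and
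a \emph{diagram} is a finite ideal. We write $\lambda\nearrow\nu$ if the
diagram $\nu$ is the diagram $\lambda$ with one box added. A \emph{tableau} is
a sequence
\[
T=(\varnothing=\lambda_0\nearrow\lambda_1\nearrow\lambda_2\nearrow\cdots).
\]
It need not exhaust $P$. Its initial segment
$T|_n=(\lambda_0,\dots,\lambda_n)$ is a \emph{finite tableau} of \emph{shape}
$\lambda_n$. The set of tableaux is denoted by $\Omega$. For $P=\N^d$ these are
the $d$-dimensional Young tableaux.

A probability measure on $\Omega$ is \emph{central} if the probability of
$\{T|_n=\tau\}$ depends only on the shape of $\tau$. Two tableaux are
\emph{tail equivalent}, written $T\sim T'$, if their $n$th diagrams agree for
all large $n$. A central measure is \emph{ergodic} if every Borel set closed
under $\sim$ has measure $0$ or $1$. (This notion does not refer to the jeu de
taquin.) The \emph{frequency} of a set $I\subseteq P$ is
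$\lim|\lambda_n\cap I|/n$.

\subsubsection{Jeu de taquin and evacuation}
Let $z_n$ be the box of $\lambda_n\setminus\lambda_{n-1}$. The \emph{hole} of
$T$ starts at $h_1=z_1$ and moves by the rule
\[
h_{n+1}=\begin{cases} z_{n+1}, & \text{if } z_{n+1}>h_n,\\
h_n, & \text{otherwise.}\end{cases}
\]
By induction $h_n$ is maximal in $\lambda_n$, and the \emph{jeu de taquin map}
is
\[
JT=(\lambda_{n+1}\setminus\{h_{n+1}\})_{n\ge0}.
\]
The boxes visited by the hole form the usual sliding path. The same formula
takes a finite tableau $\tau$ with $s$ boxes to one with $s-1$ boxes. The
\emph{evacuation} $\ev(\tau)$ is the finite tableau listing the shapes of
$J^s\tau,\dots,J\tau,\tau$.

\subsubsection{Gluing half-lines and quadrants}\label{sec:gluing-def}
A \emph{dissection} of $P$ is a finite or infinite partition into
\emph{pieces} $P_1,P_2,\dots$ such that each $P_1\cup\dots\cup P_c$ is an
ideal, and each $P_c$, with the induced order, is identified with the half-line
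$\N$ or the quadrant $\N^2$. Let $\widetilde P$ be the poset obtained by
deleting all relations between different pieces. We use tildes for objects
attached to $\widetilde P$; thus $\Omega\subseteq\widetilde\Omega$.

Fix numbers $p_c>0$ with sum $1$. The \emph{alphabet} $A$ has one letter of
\emph{type} $c$ if $P_c$ is a half-line. If $P_c$ is a quadrant, it has a letter
$(c,u)$ of type $c$ for every \emph{label} $u\in[0,1]$. Let $\pi$ be the law of
a letter which has type $c$ with probability $p_c$ and whose label, if any, is
uniform.

For a finite word $w$ with distinct labels, define a diagram $\Lambda(w)$ of
$\widetilde P$ piece by piece. In a half-line $P_c$ it has as many boxes as $w$
has letters of type $c$. In a quadrant $P_c$ it is the RSK shape of the sequence
of labels of type $c$. An infinite word gives the \emph{free tableau}
\[
Q(w)=\bigl(\Lambda(w_1\cdots w_n)\bigr)_{n\ge0}\in\widetilde\Omega .
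\]
Let $\widetilde\mu$ be its law when the letters are independent with law $\pi$.
Provided that $\widetilde\mu(\Omega)>0$, the \emph{glued measure} is
\[
\mu=\widetilde\mu(\,\cdot\mid\Omega).
\]
For instance, two parallel planes in $\N^3$ give two Plancherel growth
processes conditioned to stay nested. Central measures were obtained by such
conditioning by Brightwell and Luczak (2012) in $\N^2$, and by Vershik (2022)
for families of lines.

\subsubsection{The letter of a tableau}
We need the following result of Romik and \'Sniady (2015, Theorems 1.1, 1.4 and
1.5).

\medskip\noindent
\textbf{Planar inversion theorem.}
\emph{For almost every $(u_1,u_2,\dots)\in[0,1]^{\N}$, the hole of the RSK
recording tableau has a limiting angle $\Theta$, and $u_1=\Psi(\Theta)$, where
$\Psi$ is the distribution function of $\Theta$.}

\medskip
Suppose that the hole of a tableau $T$ eventually stays in one piece $P_c$. If
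$P_c$ is a half-line, let $\theta(T)$ be the letter of type $c$. If $P_c$ is a
quadrant and the hole has a limiting angle $\Theta$ in it, let
$\theta(T)=(c,\Psi(\Theta))$. We call $\theta(T)$ the \emph{letter} of $T$. The
same definition applies to tableaux of $\widetilde P$.

\subsection{The main results}

\subsubsection{Lines and planes}
A \emph{line} or \emph{plane} in $\N^d$ is obtained by letting one or two
coordinates range over $\N$ and fixing the others. We call both \emph{flats}.
If the $k$th coordinate of a flat $F$ is fixed and exceeds $1$, we say that
$F-\e_k$ lies \emph{just below} $F$. An \emph{arrangement} is a finite family
$\A$ of flats that contains every flat just below one of its members. Positive
numbers $(p_F)_{F\in\A}$ with sum $1$ are \emph{generic frequencies} if
$p_{F'}>p_F$ whenever $F'$ lies just below $F$, and different planes have
different frequencies.

We order the flats as follows. List the planes by decreasing frequency. Just
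before each plane, insert the lines of $\A$ that it contains and that have not
been listed yet. Put the remaining lines at the end, and order each batch of
lines by decreasing frequency. If the list is $F_1,F_2,\dots$, set
\begin{equation}\label{eq:pieces}
P=\bigcup_c F_c,\qquad P_c=F_c\setminus(F_1\cup\dots\cup F_{c-1}),\qquad
p_c=p_{F_c}.
\end{equation}

\begin{theorem}[Bernoulli property for lines and planes]\label{thm:flats}
Let $\A$ be an arrangement in $\N^d$ with generic frequencies. Assume that no
two of its planes meet in exactly one box, which is automatic when $d=3$. Then
\eqref{eq:pieces} is a dissection, and the glued measure $\mu$ exists and is an
ergodic central measure. The map
\begin{equation}\label{eq:coding}
T\longmapsto\bigl(\theta(T),\theta(JT),\theta(J^2T),\dots\bigr)
\end{equation}
is an isomorphism from $(\Omega,\mu,J)$ to the one-sided Bernoulli shift
$(A^{\N},\pi^{\otimes\N},S)$.
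\end{theorem}

In particular, $J$ is ergodic and mixing. Its entropy is $-\sum p_F\log p_F$ if
$\A$ consists of lines, and is infinite otherwise. The case of lines includes
all the one-dimensional central measures on $\N^d$ with finitely many distinct
frequencies, which were classified by Vershik (2022).

\subsubsection{A gluing theorem}
Theorem~\ref{thm:flats} follows from a statement about arbitrary posets. Say
that $D\subseteq P_c$ \emph{rests on} a set $E$ if $E$ contains every box
outside $P_c$ that is covered by a box of $D$. A diagram of $\widetilde P$ is a
diagram of $P$ exactly when its part in each piece rests on its parts in the
earlier pieces.

Let $(\Gamma^c_k)_{k\ge0}$ be independent growth processes, one in each piece:
$\Gamma^c_k$ consists of the first $k$ boxes of a half-line, or is the RSK shape
of the first $k$ terms of a sequence of independent uniform labels.
Independently, let $K_c$ count the letters of type $c$ among $n$ independent
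letters with law $\pi$. Put
\[
\beta_c(n,R,M)=\prob\Bigl(\Gamma^c_{K_c+R}\text{ does not rest on }
\bigcup_{b<c}\Gamma^b_{K_b+M}\Bigr).
\]
We call the dissection, with its frequencies, \emph{separated} if
\begin{align}
\sum_{n\ge0}(n+1)\,\beta_c(n,R,0)&<\infty\qquad\text{for all $c$ and $R$},
\label{eq:S1}\\
\sum_c\sum_{n\ge0}(n+1)\,\beta_c(n,0,0)&<\infty. \label{eq:S2}
\end{align}
For finitely many pieces, \eqref{eq:S2} follows from \eqref{eq:S1}.

\begin{theorem}[Gluing preserves the Bernoulli property]\label{thm:gluing}
For a separated dissection, the glued measure $\mu$ exists and is an ergodic
central measure, and \eqref{eq:coding} is an isomorphism from $(\Omega,\mu,J)$
to $(A^{\N},\pi^{\otimes\N},S)$.
\end{theorem}

\begin{corollary}\label{cor:full}
For every $d\ge3$ there is an ergodic central measure whose tableaux fill
$\N^d$, under which every line has frequency zero and $J$ is a Bernoulli shift.
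\end{corollary}

\subsubsection{An RSK map in higher dimensions}
We define $\RSK$ to be the inverse of \eqref{eq:coding}. It is the only map, up
to null sets, that satisfies
\[
J\circ\RSK=\RSK\circ S\qquad\text{and}\qquad\theta(\RSK(x))=x_1 .
\]
For a single quadrant it is the classical recording tableau. In general it
cannot be computed letter by letter: Section~\ref{sec:example} shows that even
the position of the entry $2$ need not be determined by any bounded number of
letters. It can, however, be computed by a majority vote.

\begin{theorem}[Recovering the tableau]\label{thm:inverse}
For a separated dissection there is a finite string $\sigma$ of types with the
following property. Call $s$ a \emph{marked time} of $x\in A^{\N}$ if the types
of $x_1\cdots x_s$ end with $\sigma$, and $\Lambda(x_{i+1}\cdots x_s)$ is a
diagram of $P$ for $0\le i\le s$. For such $s$ put
\begin{equation}\label{eq:guess}
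\tau_s=\ev\bigl(\varnothing,\Lambda(x_s),\Lambda(x_{s-1}x_s),\dots,
\Lambda(x_1\cdots x_s)\bigr).
\end{equation}
Then for almost every $x$, every $k$ and all large $N$, more than half of the
marked times $s\in[k,N]$ satisfy $\tau_s|_k=\RSK(x)|_k$.
\end{theorem}

\subsubsection{Equal frequencies and infinitely many lines}
For parallel lines we can go beyond conditioning on an event of positive
probability. Let $P=\N\times Y$, where $Y$ is a countable poset with finite
principal ideals, for example $Y=\N^{d-1}$. We call $\N\times\{q\}$ \emph{row
$q$}. Recording the row of each new box identifies tableaux with \emph{ballot
words}, or lattice sequences: words over $Y$ in which every prefix contains $q$
at least as often as $q'$ whenever $q<q'$. For a probability vector $p$ on $Y$,
let $\rho_n$ be the probability that $n$ independent letters with law $p$ form
a ballot word.

\begin{theorem}[A recurrence criterion]\label{thm:ballot}
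Suppose that $\sum_n\rho_n=\infty$. Then there is exactly one central measure
under which every row $q$ almost surely has frequency $p_q$. It is ergodic, and
the final rows of the holes of $T,JT,J^2T,\dots$ give an isomorphism from $J$ to
the Bernoulli shift $(Y^{\N},p^{\otimes\N},S)$.

The hypothesis holds on a dense $G_\delta$ subset of the order-reversing
probability vectors, with the $\ell^1$ metric. It also holds for
$Y=\{\mathsf a<\mathsf b,\ \mathsf a<\mathsf c\}$ with equal frequencies.
\end{theorem}

The last example is that of Kreweras words, whose finite promotion was studied
by Hopkins and Rubey (2022).

\subsection{Overview of the paper}
Section~\ref{sec:elementary} recalls the local rule for the jeu de taquin and
collects two facts about central measures. Section~\ref{sec:free} treats the
free tableau, in which the pieces do not interact.

In $P$ the holes do pass from piece to piece, and each passage alters the
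tableau seen by all later holes. The remedy is to find times $s$ at which the
first $s$ holes and the entries larger than $s$ interact only within pieces.
Section~\ref{sec:cuts} shows that a suitable string of letters creates such a
time with probability close to $1$. Theorems~\ref{thm:gluing} and
\ref{thm:inverse} are deduced in Section~\ref{sec:gluing}.
Section~\ref{sec:flats} verifies separation for lines and planes.
Section~\ref{sec:ballot}, which depends only on Section~\ref{sec:elementary},
proves Theorem~\ref{thm:ballot}.

\subsection{Notation}
We write $\N=\{1,2,\dots\}$ and $w_{(i,j]}=w_{i+1}\cdots w_j$. The symbols
$\kappa,\lambda,\nu$ denote diagrams, $\tau$ a finite tableau, and $T,U$
infinite ones. Isomorphisms of probability spaces are understood up to null
sets.

\section{Elementary properties of the jeu de taquin}\label{sec:elementary}

\subsection{The local rule}
The material of this subsection is the standard growth diagram description of
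promotion and evacuation, due to Fomin; see Stanley (1999, Appendix~1, and 2009).

If $\kappa\nearrow\lambda\nearrow\nu$, then the number of diagrams strictly
between $\kappa$ and $\nu$ is one or two, according as the two boxes of
$\nu\setminus\kappa$ are comparable or not. Call $(\kappa;\lambda,\lambda';\nu)$
a \emph{correct square} if $|\nu\setminus\kappa|=2$ and $\{\lambda,\lambda'\}$
is the set of all diagrams strictly between $\kappa$ and $\nu$. In a correct
square, each middle term is determined by the other three terms.

The \emph{array} of a tableau $T$ is the family $(\lambda_{i,j})_{0\le i\le j}$,
where $\lambda_{i,j}$ is the diagram of $J^iT$ with $j-i$ boxes.

\begin{lemma}\label{lem:rule}
\textup{(a)} In the array of a tableau, all the squares
\begin{equation}\label{eq:square}
(\lambda_{i+1,j};\ \lambda_{i,j},\ \lambda_{i+1,j+1};\ \lambda_{i,j+1}),
\qquad i<j,
\end{equation}
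are correct.

\textup{(b)} If $T=(\lambda_n)$ and $T'=(\lambda'_n)$ are tableaux and
$(\lambda'_{n-1};\lambda_n,\lambda'_n;\lambda_{n+1})$ is correct for all
$n\ge1$, then $T'=JT$.

\textup{(c)} Suppose that two families of diagrams indexed by
$0\le i\le s\le j$ have correct squares \eqref{eq:square}. If they agree for
$i=s$ and for all large $j$, they are equal. In particular, $T$ is determined
by $JT$ and the tail class of $T$.
\end{lemma}

\begin{proof}
For (a) we may take $i=0$. The outer terms differ by the boxes $h_j$ and
$z_{j+1}$, which are comparable exactly when $z_{j+1}>h_j$. The middle terms
are $\lambda_{0,j+1}$ with $z_{j+1}$ or $h_{j+1}$ removed, so they coincide
exactly in that case. Part (b) follows from (a) by induction on $n$. For (c),
the term $\lambda_{i,j}$ is determined by the other three terms of
\eqref{eq:square}; use downward induction on $i$ and $j$.
\end{proof}

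The triangle $(\lambda_{i,j})_{0\le i\le j\le s}$ is determined by $T|_s$ and
the empty diagonal, and the local rule is symmetric under
$(i,j)\mapsto(s-j,s-i)$. Hence $\ev$ is a shape-preserving involution, and
\begin{equation}\label{eq:evac}
T|_s=\ev(\lambda_{s,s},\lambda_{s-1,s},\dots,\lambda_{0,s}).
\end{equation}

\subsection{Two facts about central measures}

\begin{lemma}\label{lem:tailmap}
Let $\gamma$ be an injective Borel map, defined on a Borel set of tableaux,
such that $\gamma(T)\sim T$. Then $\gamma(B)$ and $B$ have the same measure, for
every Borel subset $B$ of its domain and every central measure.
\end{lemma}

\begin{proof}
Let $N$ be the least index from which $T$ and $\gamma(T)$ agree, and split the
domain into countably many parts according to the pair
$(T|_N,\gamma(T)|_N)$. On each part, $\gamma$ replaces a fixed initial segment
by another of the same shape, which preserves a central measure. The images of
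the parts are disjoint.
\end{proof}

The next lemma is needed only in Section~\ref{sec:ballot}. It rests on the fact
that the hole is distributed like the newest box; compare Lemma~3.4 of Romik
and \'Sniady (2015).

\begin{lemma}\label{lem:frequency}
Every central measure is preserved by $J$. For every ideal $I$, the frequency
of $I$ in $JT$ exists almost surely and equals
$\prob(h_n\in I\text{ for all }n\mid JT)$.
\end{lemma}

\begin{proof}
Let $\phi(\lambda)$ be the probability of one initial segment of shape
$\lambda$. By the local rule, a finite tableau $\tau$ with $n+1$ boxes
corresponds bijectively to the pair formed by $J\tau$ and the shape of $\tau$.
Thus, if $\tau'$ has shape $\kappa$ and $\kappa\nearrow\nu$, then
\[
\prob\bigl((JT)|_n=\tau',\ \lambda_{n+1}=\nu\bigr)=\phi(\nu).
\]
Summing over $\nu$ gives $\phi(\kappa)$, so $J$ preserves the measure. The
formula also shows that, given $(JT)|_n$, the hole $h_{n+1}$ has the same law as
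the $(n+1)$st box of $JT$. Let $r_n$ be their common conditional probability of
lying in $I$.

The events $\{h_n\in I\}$ decrease with $n$. By dominated convergence for
conditional expectations along a filtration, $r_n$ converges almost surely to
$\prob(h_n\in I\text{ for all }n\mid JT)$. By the strong law for bounded
martingale differences, this limit is the frequency of $I$ in $JT$.
\end{proof}

\section{The free tableau}\label{sec:free}

Throughout Sections~\ref{sec:free}--\ref{sec:gluing} we fix a separated
dissection.

\begin{lemma}\label{lem:free}
The array of $Q(w)$ in $\widetilde P$ is $(\Lambda(w_{(i,j]}))$, so that
$\widetilde J\circ Q=Q\circ S$. The measure $\widetilde\mu$ is central and
ergodic.
\end{lemma}

\begin{proof}
Consider the square $(\Lambda(v);\Lambda(av),\Lambda(va');\Lambda(ava'))$,
where $a,a'$ are letters. If their types differ, the middle terms differ and
the square is correct. If both belong to one half-line, it is clearly correct.
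If both belong to one quadrant, use Lemma~\ref{lem:rule}(a) and
Sch\"utzenberger's theorem that deleting the first letter of a word applies $J$
to its recording tableau [Sagan (2001), Proposition~3.9.3]. The first claim now
follows from Lemma~\ref{lem:rule}(b).

The free tableau is encoded by independent objects: the sequence of types, and
one Plancherel tableau for each quadrant. The Plancherel measure is central and
ergodic [Vershik and Kerov (1981), Kerov and Vershik (1986)]. Centrality of
$\widetilde\mu$ is therefore immediate. An event closed under $\sim$ is
unchanged by a finite permutation of the types, and by replacing one of the
Plancherel tableaux with a tail equivalent one. By the Hewitt--Savage law and
ergodicity, its indicator almost surely does not depend on any one of these
objects. By Kolmogorov's zero--one law it is constant.
\end{proof}

The hole of $Q(w)$ stays in the piece of $w_1$ and follows the sliding path of
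that piece. So the planar inversion theorem gives $\theta(Q(w))=w_1$ almost
surely. Choose a Borel set $\mathcal W$ of words, of full measure and invariant
under finite permutations, on which $\theta(Q(S^nw))=w_{n+1}$ for all $n\ge0$.
Then $Q$ is injective on $\mathcal W$, and we write $W$ for its inverse.

The next lemma says that the far part of a tableau determines the far effect of
prepending a letter.

\begin{lemma}\label{lem:knuth}
Let $w\in\mathcal W$ and let $U\in\widetilde\Omega$ satisfy $U\sim Q(w)$. Then
$U\in Q(\mathcal W)$, and $Q(a\,W(U))\sim Q(aw)$ for every letter $a$ whose
label, if any, does not occur in $w$.
\end{lemma}

\begin{proof}
Suppose that $U$ and $Q(w)$ agree from index $N$ on. We rearrange $w_{(0,N]}$
to obtain a word $w'$. Arrange the types in the order in which $U|_N$ visits
the pieces. For each quadrant, order the labels so that their insertion tableau
is unchanged and their recording tableau is the one that $U|_N$ induces on that
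quadrant. This is possible by the Robinson--Schensted bijection.

For $n\ge N$, the words $w'_{(0,n]}$ and $w_{(0,n]}$ have the same insertion
tableau in every quadrant. Hence $Q(w')=U$, and $w'=W(U)$ because
$w'\in\mathcal W$. Having the same insertion tableau is Knuth equivalence,
which is preserved by prepending a letter [Fulton (1997), Chapter~2]. So
$\Lambda(aw'_{(0,n]})=\Lambda(aw_{(0,n]})$ for $n\ge N$.
\end{proof}

Finally, we record when the two posets have the same local rule.

\begin{lemma}\label{lem:transfer}
If a square is correct in $\widetilde P$ and its four terms are diagrams of
$P$, then it is correct in $P$.
\end{lemma}

\begin{proof}
Every diagram of $P$ strictly between the outer terms is a diagram of
$\widetilde P$, so it is one of the middle terms.
\end{proof}

\section{Separating the past from the future}\label{sec:cuts}

Let $(w_n)_{n\in\Z}$ be independent letters with law $\pi$, and consider the
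events
\begin{align*}
E&=\{Q(w_1w_2\cdots)\in\Omega\},\\
C&=\{\Lambda(w_{(i,j]})\text{ is a diagram of $P$ for all }i\le0\le j\}.
\end{align*}
Given integers $L_1\ge L_2\ge\dots\ge0$ with finite sum $L$, let $B$ be the
event that $w_0,w_{-1},\dots,w_{1-L}$, read in this order, consist of $L_1$
letters of type $1$, then $L_2$ letters of type $2$, and so on. We call these
runs \emph{blocks}.

\begin{proposition}\label{prop:cut}
We have $\prob(E)=\widetilde\mu(\Omega)>0$. For every $\varepsilon>0$, the
lengths $L_c$ can be chosen so that $\prob(C\mid B\cap E)\ge1-\varepsilon$.
\end{proposition}

\begin{proof}
\emph{Choice of the lengths.} The function $\beta_c(n,R,M)$ is nondecreasing in
$R$ and nonincreasing in $M$. For fixed $c,n,R$ it tends to $0$ as
$M\to\infty$, because $\Gamma^c_{K_c+R}$ lies in a fixed finite set and each
growth process exhausts its piece. By \eqref{eq:S1} and dominated convergence,
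$\sum_n(n+1)\beta_c(n,R,M)\to0$ as $M\to\infty$.

Let $\delta>0$. By \eqref{eq:S2}, there is a piece $P_m$ such that the terms
with $c>m$ contribute less than $\delta/2$ to that sum. Put $L_c=0$ for
$c\ge m$. Then choose $L_{m-1}\le L_{m-2}\le\dots\le L_1$, in this order, so
large that
\begin{equation}\label{eq:lengths}
\sum_{c\ge2}(L_c+1)\sum_{n\ge0}(n+1)\,\beta_c(n,L_c,L_{c-1})<\delta .
\end{equation}

\emph{A union bound.} Condition on $B$. Say that the window $(i,j]$, where
$i\le0\le j$, \emph{fails at $c$} if the part of $\Lambda(w_{(i,j]})$ in $P_c$
does not rest on its parts in the earlier pieces. No window fails at $1$, since
$P_1$ is an ideal. Let $c\ge2$ and $N=L_1+\dots+L_{c-1}$.

If $-i\le N$, then $w_{(i,0]}$ has no letter of type $c$. Thus
$\Lambda(w_{(i,j]})$ contains $\Lambda(w_{(0,j]})$ and has the same part in
$P_c$. On the event $E$, such a window does not fail at $c$.

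If $-i>N$, then the window contains the first $c-1$ blocks, some number
$r\le L_c$ of letters of the $c$th block, and $n=(-i-L)_++j$ letters outside
the blocks. Later blocks do not affect failure at $c$. So the event of failure
depends on the window only through $(r,(-i-L)_+,j)$, and for each $n$ there are
at most $(L_c+1)(n+1)$ such triples. The parts of the diagram in
$P_1,\dots,P_c$ have the joint law of
\[
\Gamma^1_{K_1+L_1},\ \dots,\ \Gamma^{c-1}_{K_{c-1}+L_{c-1}},\ \Gamma^c_{K_c+r}.
\]
Hence the probability of failure is at most $\beta_c(n,L_c,L_{c-1})$. By
\eqref{eq:lengths},
\begin{equation}\label{eq:cutbound}
\prob(E\setminus C\mid B)<\delta .
\end{equation}

\emph{Positivity.} Condition instead on $w_1,\dots,w_L$ forming the blocks of
types $1,2,\dots$ in this order, and consider the windows $(0,j]$. If $j\le N$,
the part in $P_c$ is empty. If $j>N$, the preceding bound applies with
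$n=(j-L)_+$. So $E$ has conditional probability greater than $1-\delta$, and
taking $\delta=1/2$ shows that $\prob(E)>0$.

Since $B$ and $E$ are independent, the second claim is \eqref{eq:cutbound} with
$\delta=\varepsilon\,\prob(E)$.
\end{proof}

The glued measure $\mu$ therefore exists. Replacing an initial segment by
another finite tableau of $P$ of the same shape preserves both $\widetilde\mu$
and membership in $\Omega$, so $\mu$ is central. A Borel subset of $\Omega$
closed under $\sim$ is the intersection of $\Omega$ with its saturation in
$\widetilde\Omega$, so $\mu$ is ergodic by Lemma~\ref{lem:free}.

\section{Proof of Theorems \ref{thm:gluing} and \ref{thm:inverse}}
\label{sec:gluing}

\subsection{The letters are independent}

\begin{proposition}\label{prop:onestep}
The letter $\theta(T)$ is defined for $\mu$-almost every $T$. The pair
$(\theta(T),JT)$ has law $\pi\otimes\mu$, and almost surely
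\begin{equation}\label{eq:onestep}
T\sim Q\bigl(\theta(T)\,W(JT)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $U=(\widetilde\lambda_n)$ have law
$\widetilde\mu(\,\cdot\mid\widetilde J^{-1}\Omega)$. Equivalently,
$U=Q(a\,W(T'))$, where $(a,T')$ has law $\pi\otimes\mu$, and
$T'=\widetilde JU$. Write $T'=(\lambda'_n)$. We will modify finitely many
diagrams of $U$ to obtain a preimage of $T'$ under $J$.

Under $\widetilde\mu$, the probability that the $n$th diagram is not a diagram
of $P$ is at most $\sum_c\beta_c(n,0,0)$. By \eqref{eq:S2} and the
Borel--Cantelli lemma, there is almost surely an $N\ge1$ such that
$\widetilde\lambda_n$ is a diagram of $P$ for all $n\ge N$. Put
$\lambda_n=\widetilde\lambda_n$ for these $n$. By Lemma~\ref{lem:transfer}, the
squares
\[
(\lambda'_{n-1};\lambda_n,\lambda'_n;\lambda_{n+1})
\]
are correct in $P$ for $n\ge N$. For $n=N-1,\dots,1$, define $\lambda_n$ by
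requiring this square to be correct in $P$, and put $\lambda_0=\varnothing$.
The result is a tableau $\gamma(U)\in\Omega$, independent of the choice of $N$,
with
\[
\gamma(U)\sim U,\qquad J\gamma(U)=\widetilde JU .
\]

The map $\gamma$ is injective. Indeed, $\gamma(U)$ determines $\widetilde JU$
and the tail class of $U$, and these determine $U$ by Lemma~\ref{lem:rule}(c)
in $\widetilde P$. By Lemma~\ref{lem:tailmap}, $\gamma$ preserves
$\widetilde\mu$. Since
$\widetilde\mu(\widetilde J^{-1}\Omega)=\widetilde\mu(\Omega)$, the image of
$\gamma$ is almost all of $\Omega$. Thus $T=\gamma(U)$ has law $\mu$.

For $n\ge N$, the holes of $T$ and of $U$ are both at
$\lambda_n\setminus\lambda'_{n-1}$. Hence $\theta(T)=\theta(U)=a$. Together
with $JT=T'$ and $T\sim U$, this proves all the claims.
\end{proof}

From now on $T$ has law $\mu$ and $x_n=\theta(J^{n-1}T)$. By iteration, for
every $s$ the letters $x_1,\dots,x_s$ are independent with law $\pi$, and they
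are independent of $J^sT$. So \eqref{eq:coding} is a factor map onto the
Bernoulli shift. It remains to show that the letters determine $T$.

\subsection{Reading the tableau at a cut}
Fix $s$ and form the word
\[
w=x_1\cdots x_s\,W(J^sT).
\]
Its law is $\pi^{\otimes\N}$ conditioned on $Q(S^sw)\in\Omega$. Let $C_s$ be
the event that $\Lambda(w_{(i,j]})$ is a diagram of $P$ for all
$0\le i\le s\le j$.

\begin{lemma}\label{lem:read}
Almost surely on $C_s$, we have $T|_s=\tau_s$, with $\tau_s$ as in
\eqref{eq:guess}.
\end{lemma}

\begin{proof}
We first show by downward induction that, almost surely,
\begin{equation}\label{eq:tails}
J^iT\sim Q(S^iw)\qquad(0\le i\le s).
\end{equation}
For $i=s$ the two tableaux are equal. Assume \eqref{eq:tails} for $i+1$. The
law of $S^{i+1}w$ is absolutely continuous with respect to $\pi^{\otimes\N}$,
so this word lies in $\mathcal W$. By \eqref{eq:onestep} and
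Lemma~\ref{lem:knuth},
\[
J^iT\sim Q\bigl(x_{i+1}\,W(J^{i+1}T)\bigr)\sim Q(x_{i+1}\,S^{i+1}w)=Q(S^iw).
\]

Now compare the array $\lambda_{i,j}$ of $T$ with the diagrams
$\Lambda(w_{(i,j]})$, for $0\le i\le s\le j$. They agree for $i=s$, and by
\eqref{eq:tails} they agree for all large $j$. On $C_s$, both families have
correct squares in $P$, by Lemmas~\ref{lem:rule}(a), \ref{lem:free} and
\ref{lem:transfer}. So they are equal by Lemma~\ref{lem:rule}(c). In particular
$\lambda_{i,s}=\Lambda(x_{(i,s]})$, and \eqref{eq:evac} finishes the proof.
\end{proof}

The event $C_s$ involves $J^sT$, so we cannot yet recognize it from the
letters. Proposition~\ref{prop:cut} lets us guess it with small error, and this
is enough.

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Let $\mathcal G$ be the $\sigma$-algebra generated by $x_1,x_2,\dots$. Fix a
finite tableau $\tau$ with $k$ boxes, and put
$f=\prob(T|_k=\tau\mid\mathcal G)$. We must show that $f\in\{0,1\}$ almost
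surely.

Given $\varepsilon>0$, choose the blocks as in Proposition~\ref{prop:cut}. For
$s\ge\max(k,L)$, let $B_s\in\mathcal G$ be the event that
$x_s,x_{s-1},\dots,x_{s-L+1}$ form these blocks. Then $\prob(B_s)=\prob(B)>0$,
and the proposition gives $\prob(C_s\mid B_s)\ge1-\varepsilon$.

By Lemma~\ref{lem:read}, on $C_s$ the event $\{T|_k=\tau\}$ coincides with the
event that $\tau_s$ is defined and $\tau_s|_k=\tau$, which belongs to
$\mathcal G$. Given $\mathcal G$, any such guess is wrong with probability at
least $\min(f,1-f)$. Therefore
\[
\E\bigl[\min(f,1-f)\mid B_s\bigr]\le\varepsilon .
\]
A bounded $\mathcal G$-measurable function can be approximated in $L^1$ by
functions of finitely many letters, and these are independent of $B_s$ for
large $s$. Since $\prob(B_s)$ does not depend on $s$, letting $s\to\infty$
gives $\E\min(f,1-f)\le\varepsilon$. As $\varepsilon$ is arbitrary, $T$ is
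$\mathcal G$-measurable, and the factor map \eqref{eq:coding} is an
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Choose the blocks for $\varepsilon=1/3$, and let $\sigma$ be the string of
types of $w_{1-L}\cdots w_0$ on the event $B$. Extend $x$ to an i.i.d.\ sequence
indexed by $\Z$. By Theorem~\ref{thm:gluing}, $W(J^sT)$ is a fixed function of
$(x_n)_{n>s}$. Let $C'_s\subseteq C_s$ be defined like $C_s$, but with all
integers $i\le s$ allowed. The events $B_s$ and $B_s\cap C'_s$ are then shifts
of two fixed events. By the ergodic theorem, among the times $s\le N$ at which
$B_s$ occurs, the proportion at which $C'_s$ also occurs tends almost surely to
$\prob(C\mid B\cap E)\ge2/3$. Every marked time satisfies $B_s$. Every time
satisfying $B_s\cap C'_s$ is marked and has $\tau_s=T|_s$.
\end{proof}

\section{Lines and planes}\label{sec:flats}

\subsection{The dissection}

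\begin{lemma}\label{lem:dissection}
Under the assumptions of Theorem~\ref{thm:flats}, \eqref{eq:pieces} is a
dissection.
\end{lemma}

\begin{proof}
We claim that if $F'$ lies just below $F$, then $F'$ is listed first. For
planes this holds because $p_{F'}>p_F$. Let $F$ be a line in the batch of a
plane $G$, and let $F'=F-\e_k$. If $k$ is a direction of $G$, then
$F'\subseteq G$. So $F'$ is in an earlier batch, or in the same batch with a
larger frequency. Otherwise $F'$ lies in the earlier plane $G-\e_k$, and hence
in an earlier batch. For a line in the final batch the claim again follows from
$p_{F'}>p_F$. Consequently each $F_1\cup\dots\cup F_c$ is an ideal of $\N^d$.

A line is listed before every plane containing it, so it meets each earlier
flat in at most one box. Its piece is therefore a half-line.

Let $F$ be a plane. Each earlier line lies in $F$ or in an earlier plane. By
assumption, each earlier plane meets $F$ in a line or not at all. So the part
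removed from $F$ is a finite union of lines and an ideal of $F$. It thus
consists of the first few rows and the first few columns, and what remains is a
translated quadrant.
\end{proof}

\subsection{Separation}
We use the limit shape theorem in the following form. There is a continuous
symmetric function $g$ on $[0,\infty)^2$, homogeneous of degree one and
positive away from the origin, with this property. For every $\eta>0$ there is
an $\alpha>0$ such that a Plancherel diagram $\Gamma_k$ with $k$ boxes satisfies
\begin{equation}\label{eq:shape}
\{z\in\N^2:g(z)\le(1-\eta)\sqrt k\}\subseteq\Gamma_k\subseteq
\{z\in\N^2:g(z)\le(1+\eta)\sqrt k\}
\end{equation}
with probability $1-O(e^{-\alpha\sqrt k})$. Here $\{g\le1\}$ is the limit shape
of Logan and Shepp (1977) and Vershik and Kerov (1985). The statement combines
the uniform estimate on the profile from the latter paper [see Romik and
\'Sniady (2015), Theorem~3.1] with the upper tail bound for the lengths of the
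first row and column [Sepp\"al\"ainen (1998)].

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
By Lemma~\ref{lem:dissection} and Theorem~\ref{thm:gluing}, it suffices to
verify \eqref{eq:S1}. Fix $c$ and $R$. If $F_b$ is a line, let $g_b(z)$ be the
coordinate of $z$ along it, and put $r_b=p_bn$. If $F_b$ is a plane, let
$g_b(z)$ be the value of $g$ on the two coordinates along it, and put
$r_b=\sqrt{p_bn}$.

Fix a small $\eta>0$. By \eqref{eq:shape} and binomial tail bounds, outside an
event of probability $O(e^{-\alpha'\sqrt n})$, with $\alpha'>0$, we have
\begin{equation}\label{eq:sandwich}
\{z\in P_b:g_b(z)\le(1-\eta)r_b\}\subseteq\Gamma^b_{K_b}\subseteq
\Gamma^b_{K_b+R}\subseteq\{z\in P_b:g_b(z)\le(1+\eta)r_b\}
\end{equation}
for all $b\le c$. The bounded translation between $P_b$ and $F_b$ is harmless
because $g$ is continuous and homogeneous.

Assume \eqref{eq:sandwich}. Let $z\in\Gamma^c_{K_c+R}$ cover a box
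$z'=z-\e_k\in P_b$ with $b<c$. We check that $g_b(z')\le(1-\eta)r_b$ when $n$ is
large, uniformly in $z$.

\emph{Case 1: $F_c$ is a line.} Apart from finitely many boxes $z'$, for which
the inequality is clear, $F_b$ is the line $F_c-\e_k$. Then $g_b(z')=g_c(z)$ and
$p_b>p_c$.

\emph{Case 2: $F_c$ is a plane and $F_b$ is a line.} Then $g_b(z')=O(\sqrt n)$,
whereas $r_b$ is of order $n$.

\emph{Case 3: both are planes.} Then $p_b>p_c$. All coordinates of $z$ and $z'$
are $O(\sqrt n)$, and those that do not run along both planes are bounded. By
the symmetry, continuity and homogeneity of $g$, we get
$g_b(z')=g_c(z)+o(\sqrt n)$.

In each case the inequality follows if $\eta$ is small enough in terms of the
frequencies. So \eqref{eq:sandwich} implies that $\Gamma^c_{K_c+R}$ rests on
$\bigcup_{b<c}\Gamma^b_{K_b}$ for large $n$. Hence
$\beta_c(n,R,0)=O(e^{-\alpha'\sqrt n})$, which gives \eqref{eq:S1}.
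\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:full}]
List the points $q_1,q_2,\dots$ of $\N^{d-2}$ by nondecreasing coordinate sum,
and put $P_c=\N^2\times\{q_c\}$. The function $\beta_c$ depends only on
$p_1,\dots,p_c$, and Case~3 above gives \eqref{eq:S1} whenever these are
strictly decreasing. By coupling the counts, $\beta_c$ does not increase when
$p_c$ is lowered or $p_1$ is raised. Moreover $\beta_c(n,0,0)\le np_c$.

Start with $p_1=1/2$. By dominated convergence we can successively choose
$0<p_c\le p_{c-1}/4$ so that $\sum_n(n+1)\beta_c(n,0,0)\le2^{-c}$. Finally,
raise $p_1$ so that the frequencies sum to $1$. The dissection is then
separated, and Theorem~\ref{thm:gluing} applies. Under $\widetilde\mu$, and
hence under $\mu$, every plane is filled and every line has frequency zero, by
\eqref{eq:shape}.
\end{proof}

\section{Ballot words}\label{sec:ballot}

In this section $P=\N\times Y$. A diagram is identified with its vector of row
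lengths, so the shape of a ballot word $u$ is its vector $\wt(u)$ of letter
counts. The sum of two diagrams is a diagram. Hence the concatenation of two
ballot words is a ballot word. We write $p^u$ for the product of $p_q$ over the
letters $q$ of $u$.

\subsection{Concatenation}

\begin{lemma}\label{lem:concat}
Let $u$ be a ballot word of length $s$, and let $v$ be a finite or infinite
ballot word. The array of $uv$ satisfies
\[
\lambda_{i,s+j}=\lambda_{i,s}+\wt(v_{(0,j]})\qquad(0\le i\le s).
\]
Consequently $J^s(uv)=v$, and $\ev(uv)=\ev(v)\ev(u)$ if $v$ is finite.
\end{lemma}

\begin{proof}
The vectors on the right are diagrams, and the formula holds when $i=0$ or
$j=0$. In each square that they form, one side adds a box to some row $q$ and
the other adds a box to some row $q'$. If $q\ne q'$, the middle terms differ. If
$q=q'$, the two boxes are comparable. So every square is correct, and the
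formula follows by induction on $i$ and $j$. The last two claims are read off
from the terms with $i=s$ and from the terms with $j$ equal to the length of
$v$.
\end{proof}

Call a nonempty finite ballot word \emph{primitive} if none of its proper
nonempty suffixes is a ballot word. Every finite ballot word factors uniquely
into primitive words, the cuts being the positions at which a ballot suffix
starts. By Lemma~\ref{lem:concat}, the involution $\ev$ permutes the primitive
words of each weight.

\subsection{Proof of Theorem \ref{thm:ballot}}
We cut a random word into independent blocks and reverse each block, as in the
construction by Tanaka (1989) of a walk conditioned to stay positive. For such
ladder times in cones, see Greenwood and Shaked (1977). Evacuating the blocks as
well is what makes the construction intertwine $S$ with $J$.

\emph{The map.} Let $x_1,x_2,\dots$ be independent with law $p$. Call $s\ge0$ a
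\emph{renewal time} if $x_s\cdots x_1$ is a ballot word. If $s$ is a renewal
time, then $t>s$ is one exactly when $x_t\cdots x_{s+1}$ is a ballot word. So
these times form a renewal process. Their expected number is $\sum\rho_n=\infty$,
so almost surely there are infinitely many. The reversed segments
$b_1,b_2,\dots$ between consecutive renewal times are independent primitive
words, each equal to a given primitive word $b$ with probability $p^b$. Define
\[
\Phi(x)=\ev(b_1)\ev(b_2)\cdots .
\]
By Lemma~\ref{lem:concat}, for every renewal time $s$,
\begin{equation}\label{eq:Phi}
\Phi(x)=\ev(x_s\cdots x_1)\,v\qquad\text{for some infinite ballot word }v.
\end{equation}
Hence the array of $\Phi(x)$ has $\lambda_{i,s}=\wt(x_{(i,s]})$. By the same
lemma, for $1\le i\le s$ the hole of $J^{i-1}\Phi(x)$ ends in row $x_i$. So the
final rows of the holes recover $x$.

If $s\ge1$ is a renewal time of $x$, then $s-1$ is a renewal time of $Sx$. By
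\eqref{eq:evac} and \eqref{eq:Phi}, both $J\Phi(x)$ and $\Phi(Sx)$ begin with
$\ev(x_s\cdots x_2)$. Thus $J\circ\Phi=\Phi\circ S$, and $\Phi$ is an
isomorphism from the Bernoulli shift to $(\Omega,\mu_p,J)$, where $\mu_p$ is the
law of $\Phi(x)$.

\emph{Centrality and frequencies.} The blocks $\ev(b_i)$ have the same joint
law as the $b_i$. So a given finite ballot word $w$ is a product of initial
blocks of $\Phi(x)$ with probability $p^w$. If $\Phi(x)$ begins with $u$, let
$uv$ be the shortest such product that extends $u$. Summing over $v$ gives
\[
\prob\bigl(\Phi(x)\text{ begins with }u\bigr)=p^u\sum_v p^v .
\]
Here $v$ ranges over the finite words, possibly empty, such that $uv$ is a
ballot word and no nonempty suffix of $v$ is one. The right side depends only
on $\wt(u)$, so $\mu_p$ is central. The final row $x_1$ of the hole is
independent of $J\Phi(x)$. By Lemma~\ref{lem:frequency}, the frequency of
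$\N\times I$ is $p(I)$ for every ideal $I$ of $Y$. Taking differences shows that
row $q$ has frequency $p_q$.

\emph{Uniqueness and ergodicity.} Let $T$ have any central law with row
frequencies $p$. By Lemma~\ref{lem:frequency}, for each finite ideal $I$ of $Y$,
the hole stays in $\N\times I$ with conditional probability $p(I)$ given $JT$.
The row of the hole is nondecreasing and $\sup_Ip(I)=1$. So the hole has a
final row, which has law $p$ and is independent of $JT$. The final rows
$x_1,x_2,\dots$ of the successive holes are therefore independent with law $p$.

Let $s$ be a renewal time of $x$. The arrays of $T$ and of
$\ev(x_s\cdots x_1)\,J^sT$ agree for $i=s$. For $i\le s$ and large $j$, both are
given by $\lambda_{s,j}+\wt(x_{(i,s]})$. By Lemma~\ref{lem:rule}(c) and
\eqref{eq:evac}, $T|_s=\ev(x_s\cdots x_1)$. Hence $T=\Phi(x)$, and its law is
$\mu_p$. Conditioning $\mu_p$ on an event of positive measure closed under
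$\sim$ gives a central measure with the same frequencies, so uniqueness implies
ergodicity.

\emph{When the hypothesis holds.} Each $\rho_n$ is continuous in $p$, so
$\{\sum\rho_n=\infty\}$ is a $G_\delta$ set. The vectors that are supported on a
finite ideal and strictly order-reversing on it are dense. For them
$\inf_n\rho_n>0$: a suitable initial ballot word makes all the relevant
differences of counts large, and by the strong law they then stay positive with
positive probability.

For $Y=\{\mathsf a<\mathsf b,\ \mathsf a<\mathsf c\}$ with equal frequencies,
the differences of counts form a walk in the quadrant with steps $(1,1)$,
$(-1,0)$, $(0,-1)$. Its correlation is $1/2$, so normalizing the covariance
turns the quadrant into a wedge of angle $2\pi/3$. By Denisov and Wachtel (2015,
Theorem~1), $\rho_n$ is of order $n^{-3/4}$, which is not summable. \qed

\medskip
When $Y$ is a chain, $\Phi$ is the classical recording tableau. Indeed, the RSK
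shape of a word whose reversal is a ballot word equals its weight, so the
classical array also has $\lambda_{i,s}=\wt(x_{(i,s]})$ at every renewal
time~$s$.

\subsection{No bounded number of letters suffices}\label{sec:example}
Take $Y=\{\mathsf a<\mathsf b,\ \mathsf a<\mathsf c\}$, which corresponds to
three parallel lines in $\N^3$, with positive frequencies satisfying the
hypothesis of Theorem~\ref{thm:ballot}. The hole leaves row $\mathsf a$ at the
first letter that makes the count of $\mathsf b$ or of $\mathsf c$ equal to the
count of $\mathsf a$. The map $J$ changes that letter to $\mathsf a$ and deletes
the initial letter. For $n\ge1$ and an infinite ballot word $v$, this gives
\[
J(\mathsf a\mathsf b\,\mathsf a^{n-1}\mathsf c^n\,v)=\mathsf a^n\mathsf c^n\,v,
\qquad
J(\mathsf a^{n+1}\mathsf c^n\mathsf b^{n+1}\,v)=
\mathsf a^n\mathsf c^n\mathsf b^n\mathsf a\,v .
\]
In both cases the first hole ends in row $\mathsf b$ and the next $n$ holes end
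in row $\mathsf c$. Both families of tableaux have positive measure, and they
place the entry $2$ in different boxes. So the position of this entry is not a
function of $x_1,\dots,x_{n+1}$ for any $n$. In the plane, by contrast, the
first $n$ letters determine the first $n$ entries.

\section{Additional directions}\label{sec:directions}

\subsection{Other measures carried by lines and planes}
Some hypothesis on the poset is necessary. If $P$ consists of two incomparable
boxes below an infinite chain, there are just two tableaux and $J$ exchanges
them. In $\N^d$ we know of no ergodic central measure for which the Bernoulli
property fails. Our results leave out general ties between frequencies, such as
four parallel lines with equal frequencies over a $2\times2$ square. They also
leave out general infinite families of flats and, for $d\ge4$, planes meeting
in a single box.

\subsection{Components of higher dimension}
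The main remaining case is that of central measures on $\N^d$, $d\ge3$, under
which every proper ideal has frequency zero. These are the analogues of the
Plancherel measure discussed by Vershik (2022, Section~3.4). Our proof needs
pieces that eventually stop interacting, and it says nothing about such
measures. We do not know whether $J$ is ergodic for them.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Brightwell, G. and Luczak, M. (2012). Order-invariant measures on fixed causal
sets. \emph{Combin. Probab. Comput.} \textbf{21} 330--357.

Denisov, D. and Wachtel, V. (2015). Random walks in cones. \emph{Ann. Probab.}
\textbf{43} 992--1044.

Duzhin, V. and Vassiliev, N. (2018). Randomized Sch\"utzenberger's jeu de taquin
and approximate calculation of co-transition probabilities of a central Markov
process on the 3D Young graph. arXiv:1811.12485.

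Fulton, W. (1997). \emph{Young Tableaux}. Cambridge Univ. Press.

Greenwood, P. and Shaked, M. (1977). Fluctuations of random walk in $R^d$ and
storage systems. \emph{Adv. in Appl. Probab.} \textbf{9} 566--587.

Hopkins, S. and Rubey, M. (2022). Promotion of Kreweras words. \emph{Selecta
Math. (N.S.)} \textbf{28} Paper No.~10.

Kerov, S. V. and Vershik, A. M. (1986). The characters of the infinite symmetric
group and probability properties of the Robinson--Schensted--Knuth algorithm.
\emph{SIAM J. Algebraic Discrete Methods} \textbf{7} 116--124.

Lecouvey, C., Lesigne, E. and Peign\'e, M. (2014). Harmonic functions on
multiplicative graphs and inverse Pitman transform on infinite random paths.
arXiv:1409.2334.

Logan, B. F. and Shepp, L. A. (1977). A variational problem for random Young
tableaux. \emph{Adv. Math.} \textbf{26} 206--222.

O'Connell, N. (2003). A path-transformation for random walks and the
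Robinson--Schensted correspondence. \emph{Trans. Amer. Math. Soc.} \textbf{355}
3669--3697.

Romik, D. and \'Sniady, P. (2015). Jeu de taquin dynamics on infinite Young
tableaux and second class particles. \emph{Ann. Probab.} \textbf{43} 682--737.

Romik, D. and \'Sniady, P. (2026). Jeu de taquin forests and the inverse
infinite RSK correspondence. arXiv:2607.24018.

Sagan, B. E. (2001). \emph{The Symmetric Group}, 2nd ed. Springer, New York.

Sch\"utzenberger, M.-P. (1972). Promotion des morphismes d'ensembles ordonn\'es.
\emph{Discrete Math.} \textbf{2} 73--94.

Sepp\"al\"ainen, T. (1998). Large deviations for increasing sequences on the
plane. \emph{Probab. Theory Related Fields} \textbf{112} 221--244.

\'Sniady, P. (2014). Robinson--Schensted--Knuth algorithm, jeu de taquin, and
Kerov--Vershik measures on infinite tableaux. \emph{SIAM J. Discrete Math.}
\textbf{28} 598--630.

Stanley, R. P. (1999). \emph{Enumerative Combinatorics, Vol.~2}, with an
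appendix by S.~Fomin. Cambridge Univ. Press.

Stanley, R. P. (2009). Promotion and evacuation. \emph{Electron. J. Combin.}
\textbf{16}(2) R9.

Tanaka, H. (1989). Time reversal of random walks in one-dimension. \emph{Tokyo
J. Math.} \textbf{12} 159--174.

Vershik, A. M. (2018). Three theorems on the uniqueness of the Plancherel
measure from different viewpoints. arXiv:1812.03081.

Vershik, A. M. (2019). The problem of combinatorial encoding of a continuous
dynamics and the notion of transfer of paths in graphs. arXiv:1911.00509.

Vershik, A. M. (2022). One-dimensional central measures on numberings of ordered
sets. arXiv:2210.08543.

Vershik, A. M. and Kerov, S. V. (1981). Asymptotic theory of characters of the
symmetric group. \emph{Funct. Anal. Appl.} \textbf{15} 246--255.

Vershik, A. M. and Kerov, S. V. (1985). Asymptotic of the largest and the
typical dimensions of irreducible representations of a symmetric group.
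\emph{Funct. Anal. Appl.} \textbf{19} 21--31.

\endgroup
\end{document}
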